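\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{ther}{Theorem}[section]
\newtheorem{lem}[ther]{Lemma}
\newtheorem{assu}[ther]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[ther]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of convergence for the coalescent tree\\ under generalised logistic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A population descends from one founder and reproduces at rates which depend on its size, as in logistic or Gompertz growth. Cheek proved that if a fixed number of individuals are sampled late, but before growth ceases to be superlinear, then their coalescent tree converges in the large carrying capacity limit to the tree of a supercritical Galton--Watson process. We give a short proof under the same assumptions. It rests on one observation: the conditional probability that a sample has a prescribed early genealogy becomes a submartingale once we subtract a negative power of the population size and take the positive part.
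\end{abstract}

\section{Introduction}
The ancestral lines of a few individuals drawn from a population form their \textit{coalescent tree}. A description of this tree is most useful when it is insensitive to the details of the model, as Kingman's coalescent is for populations of constant size \cite{Kingman}. For a population which expands from one founder, the natural reference is the tree of a supercritical Galton--Watson process. Its large time limit was computed by Johnston \cite{Johnston}; see also \cite{HJR,Lambert}.

Competition eventually slows any real expansion. Cheek \cite{Cheek} showed that the slowdown leaves no trace on the limiting tree, provided that the sample is taken while growth is superlinear. His theorem covers a wide class of density-dependent branching processes and allows sampling at a stopping time. Later work has addressed other regimes. Garrett and Nava Trejo \cite{GNT} and Andr\'e, Foutel-Rodier and Schertzer \cite{AFS} treat populations near equilibrium, using a lookdown construction and spines respectively. Wang, Weng, Foo and Wang \cite{WWFW} describe the passage from growth to equilibrium in a deterministic approximation. We know of no second proof of Cheek's theorem.

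The original proof constructs a coupling with exponential growth and finds the limiting fraction of the population descended from each individual. It controls the fluctuations of these fractions by a second moment calculation and a differential inequality. It then builds the sample from nested subintervals of $[0,1)$, removes the effect of sampling with replacement, and shows that common ancestors and coalescence times converge.

In this paper we replace these steps by three short lemmas. Let $N(t)$ be the population size, and let $p(t)$ be the probability, given the population's history, that a sample taken at time $t$ has a prescribed early genealogy. We show that for suitable constants $K,\beta>0$,
\[
\big(p(t)-KN(t)^{-\beta}\big)^+
\]
is a submartingale for as long as growth is superlinear. Optional stopping then moves the sampling time back to a fixed time, up to which the model is close to a Galton--Watson process. The result is a lower bound on the probability of each genealogy, and lower bounds are enough because probabilities sum to one. As in \cite{Cheek}, the formula for the limit is quoted from \cite{Johnston}.

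The ingredients have precedents. From \cite{Cheek} we take the division into an early exponential phase and a later phase in which genetic drift is of order $1/N(t)$. The symmetry used in Lemma \ref{onestep} is familiar from exchangeable population models \cite{Kingman}, and it underlies the lookdown construction of Donnelly and Kurtz \cite{DK}. Truncated negative powers are standard Lyapunov functions for proving transience \cite{MPW}. Our contribution is to combine these ideas in one submartingale.

Section \ref{model} sets out the model and Section \ref{tree} states the theorem. Section \ref{early} compares the model with exponential growth over a fixed time interval, Section \ref{drift} establishes the submartingale, and Section \ref{finish} deduces the theorem.

\section{A generalised logistic branching process}\label{model}
The model and assumptions are those of \cite{Cheek}.

\subsection{Reproduction rates}
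There is one process for each $\kappa\in\NN$, and $\kappa$ plays the role of a carrying capacity. When $n$ individuals are alive, each of them dies and leaves $i\geq0$ daughters at rate $\Lambda_i^{\kappa,n}\in[0,\infty)$. Write $\bar\Lambda^{\kappa,n}=\sum_i(i-1)\Lambda_i^{\kappa,n}$ for the growth rate per individual.

\begin{assu}\label{moment}
$B:=\sup_{\kappa,n}\sum_i i^2\Lambda_i^{\kappa,n}$ is finite.
\end{assu}

\begin{assu}\label{intrinsic}
There are rates $\Lambda_i^\infty\geq0$ with $\bar\Lambda^\infty:=\sum_i(i-1)\Lambda_i^\infty>0$ such that, for every $n\in\NN$,
\[
\lim_{\kappa\to\infty}\sum_i|\Lambda_i^{\kappa,n}-\Lambda_i^\infty|=0.
\]
\end{assu}

In \cite{Cheek} this convergence is required to be uniform over $n\leq n_\kappa$ for some $n_\kappa\to\infty$, which is equivalent by a diagonal argument. We include $\kappa=\infty$ in the family by setting $\Lambda_i^{\infty,n}=\Lambda_i^\infty$. This gives a supercritical Galton--Watson process in continuous time, and $\sum_ii^2\Lambda_i^\infty\leq B$ by Fatou's lemma.

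\subsection{Genealogical structure}
Individuals are labelled by finite words in the alphabet $\NN$. The founder is the empty word, the daughters of $u$ are $u1,u2,\dots$, and the ancestors of $u$ are its prefixes, including $u$ itself. For a finite set $x$ of individuals and $u\in x$, let
\[
x^{u,i}=(x\setminus\{u\})\cup\{u1,\dots,ui\}.
\]
The set $\cN_\kappa(t)$ of individuals alive at time $t$ is the Markov chain which starts from the founder alone and has generator
\[
\cL f(x)=\sum_{i\geq0}\Lambda_i^{\kappa,\#x}\sum_{u\in x}\big(f(x^{u,i})-f(x)\big).
\]
Put $N_\kappa(t)=\#\cN_\kappa(t)$. Daughters are born at mean rate at most $BN_\kappa(t)$, so the chain does not explode.

\subsection{Sampling time}
The sample is taken at a random time $T_\kappa$. We allow $T_\kappa=\infty$ when the population dies out, and in that case we set $N_\kappa(T_\kappa)=0$.

\begin{assu}\label{stopping}
$T_\kappa$ is a stopping time for the natural filtration of $\cN_\kappa$.
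\end{assu}

\begin{assu}\label{late}
For every $s\geq0$, $\lim_{\kappa\to\infty}\PP[T_\kappa<s]=0$.
\end{assu}

\begin{assu}\label{superlinear}
There are $\alpha\in(0,1)$ and $c>0$ such that
\[
\lim_{\kappa\to\infty}\PP\Big[\bar\Lambda^{\kappa,N_\kappa(t)}\geq cN_\kappa(t)^{-\alpha}\text{ for all }t<T_\kappa\text{ with }N_\kappa(t)>0\Big]=1.
\]
\end{assu}

The proviso $N_\kappa(t)>0$, left implicit in \cite{Cheek}, is there because the inequality has no meaning after extinction.

\subsection{Examples}
Let $\Lambda_i^{\kappa,n}=\Lambda_i^\infty$ for $i\geq1$, and let $\Lambda_0^{\kappa,n}=\Lambda_0^\infty+\bar\Lambda^\infty g_\kappa(n)$. The choice $g_\kappa(n)=n/\kappa$ gives logistic growth, and $g_\kappa(n)=\log n/\log\kappa$ gives Gompertz growth. In either case one may sample when $g_\kappa(N_\kappa(t))$ first reaches a fixed level in $(0,1)$. The death rate is unbounded in these examples, which Assumption \ref{moment} permits.

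\section{Coalescent tree}\label{tree}
Fix $m\in\NN$. By a \textit{sample} we mean an ordered $m$-tuple of distinct individuals who are alive at the same time. The coalescent tree of a sample is the path of partitions of $\{1,\dots,m\}$ in which $j$ and $k$ share a block at time $t$ when the $j$th and $k$th individuals have the same ancestor alive at time $t$. From the time of sampling onwards, all blocks are singletons. On the event $\{N_\kappa(T_\kappa)\geq m\}$, let $\pi_\kappa$ be the coalescent tree of a uniformly chosen sample from $\cN_\kappa(T_\kappa)$.

\subsection{Exponential growth}
We use two known results about the case $\kappa=\infty$. The first is classical \cite[Chapter III]{AN}: the survival probability $\rho$ is positive, and
\begin{equation}\label{dichotomy}
\text{almost surely, either $N_\infty(t)=0$ eventually or $N_\infty(t)\to\infty$.}
\end{equation}
For the second, let $H_t(z)=\EE z^{N_\infty(t)}$ and $\psi(v)=\EE e^{-vW}$, where $W=\lim_{t\to\infty}e^{-\bar\Lambda^\infty t}N_\infty(t)$. Superscripts in parentheses denote derivatives.

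\begin{ther}[Johnston {\cite[Theorem 3.5]{Johnston}}]\label{johnston}
Condition on $N_\infty(s)\geq m$ and take a uniform sample from $\cN_\infty(s)$. As $s\to\infty$, its coalescent tree converges in finite dimensional distributions to a process $\pi_\infty$ with
\begin{multline}\label{formula}
\PP[\pi_\infty(t_1)=\gamma_1,\dots,\pi_\infty(t_r)=\gamma_r]
=\frac{(-1)^me^{-m\bar\Lambda^\infty t_r}}{1-\psi(\infty)}\int_0^\infty\frac{v^{m-1}}{(m-1)!}\\
\times\prod_{j=0}^{r-1}\prod_{\Gamma\in\gamma_j}H_{t_{j+1}-t_j}^{(b_j(\Gamma))}\big(\psi(e^{-\bar\Lambda^\infty t_{j+1}}v)\big)
\prod_{\Gamma\in\gamma_r}\psi^{(\#\Gamma)}(e^{-\bar\Lambda^\infty t_r}v)\,dv.
\end{multline}
Here $0=t_0<t_1<\dots<t_r$, the partition $\gamma_0$ has one block, and each $\Gamma\in\gamma_j$ is a union of $b_j(\Gamma)$ blocks of $\gamma_{j+1}$.
\end{ther}

Johnston works with unit branching rate, which is a linear change of time. His hypothesis $\sum_{i\geq1}i\log(i)\Lambda_i^\infty<\infty$ holds because the second moment is finite. The time increments in \eqref{formula} are indexed as in his paper.

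\subsection{Generalised logistic growth}
\begin{ther}[Cheek {\cite[Theorem 3.3]{Cheek}}]\label{main}
Under Assumptions \ref{moment}--\ref{superlinear}, the process $\pi_\kappa$ conditioned on $\{N_\kappa(T_\kappa)\geq m\}$ converges in finite dimensional distributions to $\pi_\infty$ as $\kappa\to\infty$.
\end{ther}

We prove this in the next three sections, using no result from \cite{Cheek}.

\section{Comparison with exponential growth}\label{early}
Over a fixed time interval, density dependence disappears in the limit.

\begin{lem}\label{scheffe}
For each $s>0$, the law of $(\cN_\kappa(t))_{t\leq s}$ converges in total variation to that of $(\cN_\infty(t))_{t\leq s}$ as $\kappa\to\infty$.
\end{lem}

\begin{proof}
A path on $[0,s]$ is a finite list of events, in which individual $u_k$ leaves $i_k$ daughters at time $\tau_k$. Take Lebesgue measure for the times and counting measure for the remaining data. For $\kappa\in\NN\cup\{\infty\}$, the probability density of a path with population sizes $n(t)$ is then
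\[
\exp\Big(-\int_0^sn(t)\sum_i\Lambda_i^{\kappa,n(t)}\,dt\Big)\prod_k\Lambda_{i_k}^{\kappa,n(\tau_k-)},
\]
where the integrand is zero when $n(t)=0$. Each path visits finitely many sizes, so the densities converge pointwise by Assumption \ref{intrinsic}. By Scheff\'e's lemma \cite{Scheffe}, pointwise convergence of probability densities to a probability density implies convergence in total variation.
\end{proof}

\section{Genetic drift}\label{drift}
Fix times $0<t_1<\dots<t_r\leq s$ and a set $A$ of $r$-tuples of partitions. We abbreviate $(\pi(t_1),\dots,\pi(t_r))\in A$ to $\pi\in A$. Call a sample taken at or after time $s$ \textit{good} if its coalescent tree is in $A$. For $t\geq s$, let $p_\kappa(t)$ be the proportion of samples from $\cN_\kappa(t)$ which are good, with $p_\kappa(t)=0$ if $N_\kappa(t)<m$.

Throughout this section we fix $\kappa$ and condition on the history up to time $s$. Whether a sample is good then depends only on its members' ancestors at time $s$, and this is the only property of goodness that we use. In particular $p_\kappa(t)=p(\cN_\kappa(t))$ for a function $p$ of the current state. The next lemma says that $p$ decreases slowly on average when the population is large.

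\begin{lem}\label{onestep}
If $\#x=n>m$, then $\cL p(x)\geq-\binom m2B/n$.
\end{lem}

\begin{proof}
Fix $i\geq0$. Choose $u\in x$ uniformly, and then choose a uniform sample from $x^{u,i}$, which has $n+i-1\geq m$ members. Let $E$ be the event that the sample contains at most one daughter of $u$. This event is certain if $i\leq1$. If $i\geq2$, a union bound over pairs gives
\[
\PP[E^c]\leq\binom m2\frac{i(i-1)}{(n+i-1)(n+i-2)}\leq\binom m2\frac{i^2}{n^2}.
\]
On $E$, put $u$ in the place of its sampled daughter, if there is one. This produces a sample $w$ from $x$, which is good exactly when the original sample is good. Every possible $w$ arises from the same number of equally likely outcomes: one for each $u$ outside $w$, and $i$ for each $u$ in $w$. So $w$ is uniform given $E$, and
\[
\frac1n\sum_{u\in x}p(x^{u,i})\geq\PP[E]\,p(x)\geq p(x)-\binom m2\frac{i^2}{n^2}.
\]
Subtract $p(x)$, multiply by $n\Lambda_i^{\kappa,n}$ and sum over $i$.
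\end{proof}

We offset this loss with a negative power of the population size. Set
\[
\beta=1-\alpha,\qquad K=m+\frac Bc\left(2+\frac1\beta\binom m2\right),\qquad
Y_\kappa(t)=\big(p_\kappa(t)-KN_\kappa(t)^{-\beta}\big)^+,
\]
with $Y_\kappa(t)=0$ after extinction. The positive part will let us ignore small populations, where the drift of $N_\kappa(t)^{-\beta}$ can have the wrong sign. Let $S_\kappa\in[s,\infty]$ be the first time $t\geq s$ at which $N_\kappa(t)>0$ and $\bar\Lambda^{\kappa,N_\kappa(t)}<cN_\kappa(t)^{-\alpha}$.

\begin{lem}\label{submart}
The process $(Y_\kappa(\min\{t,S_\kappa\}))_{t\geq s}$ is a submartingale with values in $[0,1]$.
\end{lem}

\begin{proof}
Write $Y_\kappa(t)=y(\cN_\kappa(t))$, where $y=(p-Kh)^+$ and $h(x)=(\#x)^{-\beta}$. It suffices to show that $\cL y(x)\geq0$ whenever $n=\#x\geq1$ satisfies $\bar\Lambda^{\kappa,n}\geq cn^{-\alpha}$. Indeed, Dynkin's formula then gives the submartingale property until the population size first exceeds any given level, and bounded convergence removes the level.

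If $y(x)=0$ then $\cL y(x)\geq0$, because $y\geq0$ everywhere. So suppose that $y(x)>0$. Then $n^\beta>K$, and in particular $n>m\geq1$. Since $y\geq p-Kh$ with equality at $x$,
\begin{equation}\label{split}
\cL y(x)\geq\cL p(x)-K\cL h(x).
\end{equation}
For $z\geq-1/2$, Bernoulli's inequality gives
\[
(1+z)^{-\beta}=\Big(1-\frac z{1+z}\Big)^\beta\leq1-\frac{\beta z}{1+z}\leq1-\beta z+2\beta z^2.
\]
We apply this with $z=(i-1)/n$. Since $\sum_i(i-1)^2\Lambda_i^{\kappa,n}=\sum_ii(i-1)\Lambda_i^{\kappa,n}-\bar\Lambda^{\kappa,n}\leq B$, we get
\[
\cL h(x)=n^{1-\beta}\sum_i\Lambda_i^{\kappa,n}\Big[\Big(1+\frac{i-1}n\Big)^{-\beta}-1\Big]
\leq\beta n^{-\beta}\Big(\frac{2B}n-cn^{-\alpha}\Big)
\leq\frac\beta n\Big(\frac{2B}K-c\Big),
\]
where the last step uses $\alpha+\beta=1$ and $n^\beta>K$. Together with \eqref{split} and Lemma \ref{onestep}, this yields
\[
n\,\cL y(x)\geq\beta(cK-2B)-\binom m2B\geq0,
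\]
by the choice of $K$.
\end{proof}

\section{Coalescence}\label{finish}
\begin{proof}[Proof of Theorem \ref{main}]
Keep the notation of Section \ref{drift}. Let $G_\kappa$ be the intersection of $\{T_\kappa\geq s\}$ with the event in Assumption \ref{superlinear}, so that $\PP[G_\kappa]\to1$. The stopping time $R_\kappa=\min\{S_\kappa,\max\{s,T_\kappa\}\}$ equals $T_\kappa$ on $G_\kappa$. It can be infinite only on extinction, where we put $p_\kappa(\infty)=Y_\kappa(\infty)=0$. Optional stopping for the bounded submartingale of Lemma \ref{submart} gives
\begin{equation}\label{stop}
\begin{aligned}
\PP[\pi_\kappa\in A,\ N_\kappa(T_\kappa)\geq m]&\geq\EE[p_\kappa(T_\kappa);G_\kappa]\\
&\geq\EE Y_\kappa(R_\kappa)-\PP[G_\kappa^c]\geq\EE Y_\kappa(s)-\PP[G_\kappa^c].
\end{aligned}
\end{equation}
Now $Y_\kappa(s)$ is a $[0,1]$-valued function of the path on $[0,s]$, and it is the same function for every $\kappa$. So by Lemma \ref{scheffe},
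\begin{equation}\label{lower}
\liminf_{\kappa\to\infty}\PP[\pi_\kappa\in A,\ N_\kappa(T_\kappa)\geq m]\geq\EE Y_\infty(s)\geq\EE p_\infty(s)-\varepsilon_s,
\end{equation}
where $\varepsilon_s=\EE[\min\{1,KN_\infty(s)^{-\beta}\};N_\infty(s)>0]$. Since extinction is permanent, Assumption \ref{late} and Lemma \ref{scheffe} also give
\begin{equation}\label{upper}
\limsup_{\kappa\to\infty}\PP[N_\kappa(T_\kappa)\geq m]\leq\lim_{\kappa\to\infty}\big(\PP[T_\kappa<s]+\PP[N_\kappa(s)>0]\big)=\PP[N_\infty(s)>0].
\end{equation}

Let $s\to\infty$. By \eqref{dichotomy}, $\varepsilon_s\to0$, while $\PP[N_\infty(s)>0]$ and $\PP[N_\infty(s)\geq m]$ both tend to $\rho>0$. Theorem \ref{johnston} therefore says that $\EE p_\infty(s)\to\rho\,\PP[\pi_\infty\in A]$. Dividing \eqref{lower} by \eqref{upper}, we obtain
\[
\liminf_{\kappa\to\infty}\PP[\pi_\kappa\in A\mid N_\kappa(T_\kappa)\geq m]\geq\PP[\pi_\infty\in A].
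\]
The same inequality holds for the complement of $A$, so the conditional probability converges to $\PP[\pi_\infty\in A]$.
\end{proof}

\begin{remark}
The argument also gives convergence of the whole tree in total variation, and it shows that Theorem \ref{johnston} is needed only for the formula \eqref{formula}. Let $A$ be any measurable set of trees, and now call a sample good if its ancestors at time $s$ are distinct and have their coalescent tree in $A$. A good sample then has its own tree in $A$, so Section \ref{drift} and \eqref{stop} apply unchanged. Define measures
\[
\mu_\kappa(A)=\PP[\pi_\kappa\in A,\ N_\kappa(T_\kappa)\geq m],\qquad \nu_s(A)=\EE p_\infty(s).
\]
The errors in \eqref{stop} and Lemma \ref{scheffe} are uniform in $A$, so $\limsup_\kappa\sup_A(\nu_s(A)-\mu_\kappa(A))\leq\varepsilon_s$. The total mass of $\nu_s$ tends to $\rho$, and that of $\mu_\kappa$ is asymptotically at most $\rho$ by \eqref{upper}. Taking complements therefore gives
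\[
\lim_{s\to\infty}\limsup_{\kappa\to\infty}\sup_A|\mu_\kappa(A)-\nu_s(A)|=0.
\]
Hence $(\mu_\kappa)$ is Cauchy in total variation. Its limit is also the limit of $\nu_s$, so it has mass $\rho$ and depends only on the rates $\Lambda_i^\infty$.
\end{remark}

\end{document}
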